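\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FC}{\mathbf{F}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eox}{\hfill$\Diamond$}

\title{Optimal Bounds for Checking Language Inclusion\\ with Well-Quasiorders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding whether a regular language is included in a language $L$ that is upward closed for a one-sided monotonic quasiorder on words. Ganty, Ranzato and Valero proved that it is decidable when $L$ is decidable and the quasiorder is a decidable well-quasiorder. We weaken these hypotheses and determine the complexity. It suffices that the quasiorder be semi-decidable and that every regular language have a finite basis, whereas a co-semi-decidable well-quasiorder does not suffice. For $\omega\le\alpha<\varepsilon_0$, a well-quasiorder with a primitive recursive ranking below $\omega^{\alpha+1}$ puts the problem in the class $\FC_{\alpha+1}$, and this is optimal for every $\alpha$. We then settle the principal nonregular instance. Inclusion in the language of a vector addition system with states of dimension $d$ is $\FC_{\omega^d}$-complete for every $d\ge1$, and inclusion in the trace set of a Petri net is $\FC_{\omega^\omega}$-complete. These lower bounds already hold for universality. To our knowledge, only Ackermann-hardness was known before.
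\end{abstract}

\section{Introduction}

Given a finite automaton $\cA$ and a language $L$ of finite words, the inclusion problem asks whether $\cL(\cA)\subseteq L$. When $L$ is the set of behaviours of a system, inclusion says that the system can perform everything that a finite specification describes. Universality of $L$ is a special case. We are interested in languages $L$ that need not be regular, such as trace sets of Petri nets.

Ganty, Ranzato and Valero~\cite{GRV} gave a general method for this problem. It generates the words read by $\cA$ as Kleene iterates, and stops when every new word lies above an old one for a quasiorder on words. Their main theorem states that the method decides inclusion if $L$ is decidable and the quasiorder is a decidable well-quasiorder, compatible with $L$ and with concatenation on one side. They derived from it the antichain algorithms for finite automata and an algorithm for one-counter nets, and conjectured that it also covers Petri nets. That instance is treated by Doveri, Ganty and Weil-Kennedy~\cite{DGW}; its decidability goes back to Jan\v{c}ar, Esparza and Moller~\cite{JEM}.

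The theorem does not say which of its hypotheses are needed, and it gives no complexity bound. For nets, the exact complexity was known in dimension one: Hofman and Totzke~\cite{HT} proved that the problem is Ackermann-complete, that is, $\FC_\omega$-complete. For general vector addition systems with states (VASS), a hyper-Ackermannian bound is mentioned in~\cite{BPT}. We know of no earlier lower bound above $\FC_\omega$, in any dimension.

We prove the following results.
\begin{enumerate}
\item The iterates converge for all automata exactly when every regular language has a finite basis. Under this condition a semi-decidable quasiorder suffices (Theorem~\ref{thm:basis}). This covers languages to which the theorem of~\cite{GRV} does not apply. Effectiveness cannot be dropped: inclusion is undecidable for some decidable language whose Nerode quasiorder is a well-quasiorder (Theorem~\ref{thm:undec}).
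\item For $\omega\le\alpha<\varepsilon_0$, the method runs in $\FC_{\alpha+1}$ when the data are primitive recursive and the order type is effectively below $\omega^{\alpha+1}$. For every such $\alpha$, there is a language on which no algorithm does better (Theorem~\ref{thm:level}).
\item Inclusion in a $d$-dimensional VASS is $\FC_{\omega^d}$-complete for every $d\ge1$. It is $\FC_{\omega^\omega}$-complete when $d$ is part of the input (Theorem~\ref{thm:vass}). The upper bounds are attained by the algorithm of~\cite{GRV}, even with silent transitions.
\end{enumerate}

The upper bounds are applications of known length function theorems~\cite{Bal,Sch14}. The main contribution is the lower bound in~(3). Its outline is classical. An automaton accepts the flawed encodings of a computation~\cite{MS}, and one-sided errors are excluded by computing a fast-growing function forwards and then backwards~\cite{Urq,CS,Schn}. We represent an ordinal by its exponents paired with their positions, as Balasubramanian~\cite{Bal} does for bad sequences, following an idea that he credits to Abriola, Schmitz and Schnoebelen. The difficulty is that a run of a VASS holds only one such pair and cannot test its counters for zero. We give a set of inequalities between consecutive ordinals that is strong enough to make all errors one-sided. Each violation of them can be found by a single run with exactly $d$ counters.

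\paragraph{Structure of the Article.}
Section~\ref{sec:background} fixes notation and states the known results that we use. Section~\ref{sec:kleene} examines the hypotheses of the framework, and Section~\ref{sec:complexity} determines its complexity. Section~\ref{sec:vass} treats Petri nets and VASS. Section~\ref{sec:future} lists some open questions.

\section{Background}\label{sec:background}

\subsection{Order Theory}

Let $\leqslant$ be a quasiorder. A sequence $x_0,x_1,\dots$ is \emph{bad} if $x_i\not\leqslant x_j$ whenever $i<j$. The quasiorder is a \emph{well-quasiorder} (wqo) if all bad sequences are finite. We write $X\sqsubseteq Y$ if every element of $X$ is above some element of $Y$, and we extend this to vectors of sets componentwise. A \emph{basis} of $X$ is a subset $Y\subseteq X$ with $X\sqsubseteq Y$. A quasiorder is a wqo iff every set has a finite basis~\cite{Hig}.

A \emph{ranking} is a map $\rk$ from finite bad sequences to ordinals such that $\rk(\sigma x)<\rk(\sigma)$ whenever $\sigma x$ is bad. A ranking exists iff $\leqslant$ is a wqo. The least possible rank of the empty sequence is then the maximal order type of $\leqslant$, in the sense of~\cite{dJP}.

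\subsection{Languages}

Let $\cA=\langle Q,\delta,I,Q_f,\Sigma\rangle$ be a nondeterministic finite automaton (FA). We denote by $W_q$ the set of words leading from an initial state to $q$, so that $\cL(\cA)=\bigcup_{q\in Q_f}W_q$. For a fixed language $L$, $\Inc(L)$ is the problem of deciding, given $\cA$, whether $\cL(\cA)\subseteq L$.

A quasiorder $\leqslant$ on $\Sigma^*$ is \emph{right $L$-consistent} if $u\leqslant v$ implies both $ua\leqslant va$ for all $a\in\Sigma$, and $u\in L\Rightarrow v\in L$. The largest such relation is the \emph{right Nerode quasiorder} $u^{-1}L\subseteq v^{-1}L$, where $u^{-1}L=\{w\mid uw\in L\}$~\cite{dLV}. The left notions are symmetric, with $Lu^{-1}=\{w\mid wu\in L\}$. The results of Sections~\ref{sec:kleene} and~\ref{sec:complexity} transfer to them by reversing words.

\begin{theorem}[{\cite[Theorems 5.3 and 5.5]{GRV}}]\label{thm:grv}
If $L$ is decidable and has a decidable left or right $L$-consistent wqo, then $\Inc(L)$ is decidable.
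\end{theorem}

A \emph{two-counter machine} is a finite graph with distinct initial and final vertices, whose edges are labelled by $\mathsf{inc}_i$, $\mathsf{dec}_i$ or $\mathsf{zero}_i$, for $i\in\{1,2\}$, with their usual meaning. An \emph{accepting run} leads from the initial to the final vertex, with both counters zero at both ends. Its existence is undecidable~\cite{Min}. Fix a standard enumeration $M_0,M_1,\dots$ of these machines. Let $\chi(e,n)=1$ if $M_e$ has an accepting run in which the sum of the counters never exceeds $n$, and let $\chi(e,n)=0$ otherwise. The function $\chi$ is primitive recursive and nondecreasing in $n$.

\subsection{Ordinals and Fast-Growing Complexity}

We follow Schmitz~\cite{Sch14,Sch16}. Ordinals below $\varepsilon_0$ are written in Cantor normal form. The \emph{norm} $N\gamma$ is the largest coefficient occurring in $\gamma$, exponents included. Fundamental sequences and predecessors are defined, for $\lambda$ a limit, by
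\begin{align*}
(\gamma+\omega^{\beta+1})(n)&=\gamma+\omega^\beta(n+1), & (\gamma+\omega^\lambda)(n)&=\gamma+\omega^{\lambda(n)},\\
P_n(\gamma+1)&=\gamma, & P_n(\lambda)&=P_n(\lambda(n)).
\end{align*}
The fast-growing functions are given by
\[
F_0(n)=n+1,\qquad F_\alpha(n)=F_{P_n(\alpha)}^{\,n+1}(n)\quad(\alpha>0).
\]
They are strictly increasing, $F_\alpha(n)>n$, and $F_\lambda(n)=F_{\lambda(n)}(n)$. A \emph{control function} is a strictly increasing $h\colon\N\to\N$ with $h(x)>x$ for $x\ge1$. Its Cicho\'n functions are $h_0(n)=0$ and $h_\gamma(n)=1+h_{P_n(\gamma)}(h(n))$.

For $\beta\ge2$, the class $\mathscr F_\beta$ consists of the functions computable in time bounded by a fixed iterate of $F_\beta$. We put $\mathscr F_{<\alpha}=\bigcup_{\beta<\alpha}\mathscr F_\beta$; thus $\mathscr F_{<\omega}$ is the class of primitive recursive functions. The class $\FC_\alpha$ consists of the problems decidable in time $F_\alpha(p(n))$ for some $p\in\mathscr F_{<\alpha}$. It is closed under complement, and hardness refers to many-one reductions in $\mathscr F_{<\alpha}$.

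\begin{fact}\label{fact}
\begin{enumerate}
\item[\upshape(a)] If $\gamma>0$ and $N\gamma\le n$, then $P_n(\gamma)$ is the largest ordinal below $\gamma$ of norm at most $n$. Iterating $(\gamma,n)\mapsto(P_n(\gamma),n+1)$ from $(\omega^\alpha,n)$ leads to $(0,F_\alpha(n))$.
\item[\upshape(b)] Let $h$ be a control function and $n\ge N\theta$. The longest sequence $\theta>\theta_0>\theta_1>\cdots$ with $N\theta_i\le h^i(n)$ for all $i$ has $h_\theta(n)$ terms $\theta_i$.
\item[\upshape(c)] Let $f,h\in\mathscr F_\beta$, with $h$ a control function, and let $\beta+1+\alpha=\alpha$. A problem decidable in time $f\bigl(n+h_{\omega^\alpha}(f(n))\bigr)$ belongs to $\FC_\alpha$.
\item[\upshape(d)] Let $\alpha\ge3$. For every problem in $\FC_\alpha$, a function in $\mathscr F_{<\alpha}$ maps each instance to a two-counter machine $M$ and a number $n$ in unary, as follows. For a negative instance, $M$ has no accepting run. For a positive instance, it has one in which the sum of the counters stays at most $F_\alpha(n)$.
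\end{enumerate}
\end{fact}

Parts (a) and (b) are in~\cite[Sections 3 and 4]{Sch14}, and (c) is in~\cite[Section 4]{Sch16}. Part (d) is the hardness of bounded Minsky machines~\cite[Section 2.3]{Sch16}; the elementary cost of using only two counters~\cite{Min} is absorbed by enlarging $n$.

\section{Kleene Iterates without Well-Quasiorders}\label{sec:kleene}

Let $\leqslant$ be right $L$-consistent. The Kleene iterates of the right equations of $\cA$ are the vectors $\vec Y^{(i)}$ with components
\[
Y^{(i)}_q=\{u\in W_q\mid |u|<i\}.
\]
We call an index $i$ \emph{stable} if $\vec Y^{(i+1)}\sqsubseteq\vec Y^{(i)}$. The algorithm $\mathtt{FAIncWr}$ of~\cite{GRV} finds the least stable index $i$, and then tests whether $Y_q^{(i)}\subseteq L$ for all $q\in Q_f$. The following lemma isolates their correctness argument.

\begin{lemma}\label{lem:stable}
An index $i$ is stable iff $Y^{(i)}_q$ is a basis of $W_q$ for every $q$. In that case, $\cL(\cA)\subseteq L$ iff $Y_q^{(i)}\subseteq L$ for all $q\in Q_f$.
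\end{lemma}
\begin{proof}
If these sets are bases, then $i$ is stable because $Y^{(i+1)}_q\subseteq W_q$. Conversely, let $i$ be stable. We show by induction on $|w|$ that every $w\in W_q$ is above a word of $Y_q^{(i)}$. If $w=\epsilon$, then $w\in Y_q^{(i+1)}$ and stability applies. Otherwise $w=va$ with $v\in W_p$ and $q\in\delta(p,a)$. By induction, $u\leqslant v$ for some $u\in Y_p^{(i)}$. Then $ua\leqslant w$ and $ua\in Y_q^{(i+1)}$, so stability applies again. The last claim holds because $L$ is upward closed.
\end{proof}

\begin{theorem}\label{thm:basis}
Let $\leqslant$ be a right $L$-consistent quasiorder.
\begin{enumerate}
\item[\upshape(a)] Every FA has a stable index iff every regular language has a finite basis.
\item[\upshape(b)] If these conditions hold, $L$ is decidable and $\leqslant$ is semi-decidable, then $\Inc(L)$ is decidable.
\end{enumerate}
\end{theorem}
\begin{proof}
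(a) If $i$ is stable for $\cA$, then $\bigcup_{q\in Q_f}Y_q^{(i)}$ is a finite basis of $\cL(\cA)$. Conversely, choose a finite basis of each regular language $W_q$. For large $i$, each $Y_q^{(i)}$ contains the chosen basis, so $i$ is stable.

(b) Stability of $i$ is a finite positive Boolean combination of statements $u\leqslant v$, so it is semi-decidable. Run these tests for all $i$ in parallel until one succeeds, and apply Lemma~\ref{lem:stable}.
\end{proof}

Theorem~\ref{thm:basis} applies to strictly more languages than Theorem~\ref{thm:grv}.

\begin{example}
Let $L$ be the set of prefixes of the infinite word $\xi=ab\,a^2b\,a^3b\cdots$. Put $u\leqslant v$ iff $u=v$ or $u\notin L$. This is a decidable right $L$-consistent quasiorder. A regular language that contains a word $u\notin L$ has the basis $\{u\}$. A regular subset of $L$ is finite by the pumping lemma, since $\xi$ is not ultimately periodic. Hence Theorem~\ref{thm:basis} applies.

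However, neither Nerode quasiorder is a wqo. The only word of $a^*b$ in $(ab\cdots a^nb)^{-1}L$ is $a^{n+1}b$, so these quotients are pairwise incomparable. The sets $L(ba^nb)^{-1}$, for $n\ge2$, are distinct singletons. Thus there is no left or right $L$-consistent wqo. \eox
\end{example}

The Nerode quasiorder of a decidable language always has a semi-decidable complement. The next result shows that this kind of effectiveness is not enough.

\begin{theorem}\label{thm:undec}
There is a primitive recursive language $L\subseteq a^*b^*c^*$ whose right Nerode quasiorder is a wqo and for which $\Inc(L)$ is undecidable.
\end{theorem}
\begin{proof}
Let $L=\{a^eb^nc^j\mid j\le e+1-\chi(e,n)\}$. Then $a^eb^*c^{e+1}\subseteq L$ iff $M_e$ has no accepting run, so $\Inc(L)$ is undecidable. Since $\chi$ takes values in $\{0,1\}$,
\begin{equation}\label{eq:chi}
e<e'\quad\text{implies}\quad e+1-\chi(e,n)\le e'+1-\chi(e',n')\quad\text{for all }n,n'.
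\end{equation}
We split the words into three classes and check that each is well-quasiordered.
\begin{itemize}
\item For the words $a^e$, the quotient increases with $e$, by~\eqref{eq:chi}.
\item For the words $a^eb^n$ with $n\ge1$, the quotient is $\{b^tc^j\mid j\le e+1-\chi(e,n+t)\}$. By~\eqref{eq:chi}, it is contained in the quotient by any word of this class with larger $e$. For fixed $e$ it takes finitely many values, because $\chi(e,\cdot)$ is eventually constant.
\item For all other words, the quotient is empty or of the form $\{c^j\mid j\le k\}$. \qedhere
\end{itemize}
\end{proof}

\section{The Complexity of the Framework}\label{sec:complexity}

The number of iterations is bounded by the length of a bad sequence.

\begin{lemma}\label{lem:bad}
If no index below $\ell$ is stable, there are pairs $(q_i,u_i)\in Q\times\Sigma^*$, for $i<\ell$, such that $|u_i|\le i$ and no $i<j$ satisfy both $q_i=q_j$ and $u_i\leqslant u_j$.
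\end{lemma}
\begin{proof}
Choose $q_i$ and $u_i\in Y^{(i+1)}_{q_i}$ such that $u_i$ is above no word of $Y^{(i)}_{q_i}$. If $i<j$ and $q_i=q_j$, then $u_i\in Y^{(j)}_{q_j}$, so $u_i\not\leqslant u_j$.
\end{proof}

\begin{definition}
A language $L$ has \emph{level} $\alpha$ if it is primitive recursive and has a primitive recursive right $L$-consistent wqo with a primitive recursive ranking whose values are below $\omega^{\alpha+1}$.
\end{definition}

\begin{theorem}\label{thm:level}
Let $\omega\le\alpha<\varepsilon_0$.
\begin{enumerate}
\item[\upshape(a)] If $L$ has level $\alpha$, then $\mathtt{FAIncWr}$ decides $\Inc(L)$ within $\FC_{\alpha+1}$.
\item[\upshape(b)] There is a language $L_\alpha$ of level $\alpha$ such that $\Inc(L_\alpha)$ is $\FC_{\alpha+1}$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\ell$ be the least stable index, and take the pairs of Lemma~\ref{lem:bad}. Let $\sigma_{i,q}$ be the bad sequence formed by the $u_j$ with $j\le i$ and $q_j=q$. The natural sums
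\[
\theta_i=\bigoplus_{q\in Q}\rk(\sigma_{i,q})
\]
are below $\omega^{\alpha+1}$ and strictly decrease with $i$. Let $g(i)$ be the largest norm of the rank of a bad sequence of at most $i+1$ words of length at most $i$. The function $g$ is primitive recursive and nondecreasing, and $N\theta_i\le|Q|\,g(i)$. Put
\[
h(x)=x\,g(x)+x+1,\qquad n=|Q|(g(0)+1)+N\omega^{\alpha+1}.
\]
Then $N\theta_0\le n$. For $i\ge1$ we have $h^{i-1}(n)\ge\max(|Q|,i)$, and hence $N\theta_i\le h^i(n)$. Fact~\ref{fact}(b) gives $\ell\le h_{\omega^{\alpha+1}}(n)$. The running time is primitive recursive in $\ell$ and the size of $\cA$, so Fact~\ref{fact}(c) applies with a finite $\beta$.

(b) Let $n_0=N\omega^\alpha$. We define an infinite deterministic automaton. Its states are the pairs $(\gamma,n)$ with $\gamma\le\omega^\alpha$ and $n\ge\max(n_0,N\gamma)$, ordered componentwise, together with a greatest state $\top$. The initial state is $(0,n_0)$. Four letters act as follows, where $e$ ranges over $\N$:
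\begin{align*}
\mathsf d&\colon (0,n)\mapsto(0,n),\quad (\gamma,n)\mapsto(P_n(\gamma),n+1)\ \text{ if }\gamma>0,
&\mathsf r&\colon (0,n)\mapsto(\omega^\alpha,n),\\
\mathsf t&\colon (e,n)\mapsto(e+\chi(e,n),n+1),
&\mathsf i&\colon (e,n)\mapsto(e+1,n+1).
\end{align*}
All other transitions lead to $\top$. Every letter acts monotonically. For $\mathsf d$ this follows from Fact~\ref{fact}(a). For $\mathsf t$ it holds because $\chi$ is $\{0,1\}$-valued and nondecreasing in $n$. For $\mathsf r$ and $\mathsf i$ it is immediate.

Let $L_\alpha$ consist of the words that do not lead to a state of the form $(0,n)$. Put $u\leqslant v$ if the state reached by $u$ is at most the state reached by $v$. This quasiorder is right $L_\alpha$-consistent, and both it and $L_\alpha$ are primitive recursive.

We next define a ranking. Consider a bad sequence of words whose states include a pair, and let $\mu$ be the least first component of these pairs. Let $c$ be the number of states $(\gamma,n)$ with $\gamma\ge\mu$ that are above no state of the sequence. If $(\mu,n^*)$ occurs in the sequence, all the counted states satisfy $N\gamma\le n<n^*$. Hence $c$ is finite and can be computed primitive recursively. Give the sequence the rank $\omega\mu+c$.

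A bad extension of this sequence either lowers $\mu$, or keeps $\mu$ and lowers $c$. These ranks are below $\omega^\alpha+\omega$, since $\omega\cdot\omega^\alpha=\omega^\alpha$. The remaining bad sequences are the empty one and those consisting of a single word with state $\top$. They receive the ranks $\omega^\alpha+\omega+1$ and $\omega^\alpha+\omega$. Thus $L_\alpha$ has level $\alpha$.

For hardness, let $(M_e,n)$ be given by Fact~\ref{fact}(d) for the class $\FC_{\alpha+1}$. Put $n_1=n_0+2n$ and
\[
R=\mathsf i^n\,\mathsf d^n\,(\mathsf r\,\mathsf d^*)^{n_1+1}\,\mathsf i^e\,\mathsf t\,\mathsf d^e .
\]
The prefix $\mathsf i^n\mathsf d^n$ leads to $(0,n_1)$. Suppose that some factor $\mathsf d^*$ stops before the first component reaches $0$. Then the word leads to $\top$ or to a pair with positive first component, so it belongs to $L_\alpha$. For all other words of $R$, and such words exist, the $n_1+1$ rounds lead to $(0,F_{\alpha+1}(n_1))$ by Fact~\ref{fact}(a). The last state then has first component $\chi(e,F_{\alpha+1}(n_1)+e)$. Therefore $R\subseteq L_\alpha$ iff the instance is positive.
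\end{proof}

\section{Instantiating the Framework with Petri Nets}\label{sec:vass}

A \emph{$d$-VASS} $\cV$ has a finite set $S$ of states, subsets of initial and final states, and finitely many transitions $(p,a,\mathbf z,p')$ with $a\in\Sigma\cup\{\epsilon\}$ and $\mathbf z\in\mathbb Z^d$. Such a transition leads from the configuration $(p,\mathbf x)\in S\times\N^d$ to $(p',\mathbf x+\mathbf z)$, provided that $\mathbf x+\mathbf z\in\N^d$. Runs start in an initial state with all counters zero. The language $\cL(\cV)$ consists of the labels of the runs that end in a final state. When all states are final, it is the \emph{trace set} of $\cV$.

We call $\cV$ \emph{simple} if it has no silent ($\epsilon$-labelled) transitions and all its updates lie in $\{-1,0,1\}^d$. One-counter nets are simple $1$-VASS. When the dimension is unrestricted, VASS and labelled Petri nets have the same trace sets, by standard translations.

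\begin{theorem}\label{thm:vass}
For every fixed $d\ge1$, deciding $\cL(\cA)\subseteq\cL(\cV)$, given an FA $\cA$ and a $d$-VASS $\cV$, is $\FC_{\omega^d}$-complete. When $d$ is part of the input, the problem is $\FC_{\omega^\omega}$-complete.

The upper bounds allow silent transitions and updates written in binary. The lower bounds hold for universality of the trace set of a simple VASS over two letters.
\end{theorem}

\subsection{The Upper Bound}

We use the following length function theorem. For finite $T,T'\subseteq\N^d$, say that $T'$ \emph{majorizes} $T$ if every vector of $T$ is componentwise below some vector of $T'$. Consider tuples $(q,T_1,\dots,T_r)$, where $q$ ranges over a set of size $m$ and the $T_j$ are finite subsets of $\N^d$. Order them by equality on $q$ and majorization on each $T_j$. The norm of a tuple is the maximum of the cardinalities and entries of its sets.

\begin{theorem}[{\cite[Section 4]{Bal}}]\label{thm:bal}
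Let $g$ be a control function, $h(x)=4x\,g(x)$, $n\ge1$, and $\theta=\omega^{\omega^{d-1}r}\cdot m$. A bad sequence of tuples whose $i$-th element has norm at most $g^i(n)$, for all $i\ge0$, has length at most $h_\theta(4n\cdot N\theta)$.
\end{theorem}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:vass}]
Let $Z_u$ be the downward closure of the set of configurations reached by runs labelled $u$. Put $u\leqslant v$ iff $Z_u\subseteq Z_v$. Transitions remain enabled when counters increase, so this quasiorder is right $\cL(\cV)$-consistent.

Apply the Karp--Miller construction~\cite{KM} to the product of $\cV$ with the automaton for the single word $u$. It yields a finite set $X_u\subseteq S\times(\N\cup\{\omega\})^d$ such that $Z_u$ consists of the configurations below some element of $X_u$. The running time, the cardinality of $X_u$ and its finite entries are at most $G(\|\cV\|+|u|)$, where $\|\cV\|$ is the size of $\cV$ and $G$ is nondecreasing. One can take $G$ primitive recursive for fixed $d$, and $G\in\mathscr F_\omega$ uniformly in $d$~\cite{FFSS}.

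We have $u\in\cL(\cV)$ iff some element of $X_u$ has a final state. We have $u\leqslant v$ iff each element of $X_u$ is below an element of $X_v$. Thus $\mathtt{FAIncWr}$ can be run, and it remains to bound its number of iterations.

For $p\in S$ and $J\subseteq\{1,\dots,d\}$, take the vectors $\mathbf x$ with $(p,\mathbf x)\in X_u$ whose $\omega$-entries are exactly those in $J$, and replace these entries by $0$. This associates with $u$ a tuple of $r=|S|2^d$ finite subsets of $\N^d$. If the tuple of $v$ majorizes that of $u$ in every component, then $u\leqslant v$.

Suppose that no index below $\ell$ is stable. Lemma~\ref{lem:bad} then gives a bad sequence of $\ell$ tuples, with $m=|Q|$. Its $i$-th element has norm at most $G(\|\cV\|+i)\le g^i(n)$, where
\[
g(x)=G(x+1)+x+1,\qquad n=G(\|\cV\|)+\|\cV\|.
\]
Let $\alpha=\omega^d$ if $d$ is fixed, and $\alpha=\omega^\omega$ otherwise. In both cases $\theta<\omega^\alpha$. By Theorem~\ref{thm:bal} and Fact~\ref{fact}(b),
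\[
\ell\le h_\theta(4n\cdot N\theta)\le h_{\omega^\alpha}(4n\cdot N\theta+N\omega^\alpha).
\]
Fact~\ref{fact}(c) now applies, with $\beta$ finite in the first case and $\beta=\omega$ in the second.
\end{proof}

\subsection{Stacks of Exponents}

We turn to the lower bound. Fix $d,k\ge1$. An \emph{exponent} is a tuple $\beta=(b_0,\dots,b_{d-1})\in\N^d$ with $b_0\le k$. We identify it with the ordinal $\omega^{d-1}b_0+\dots+b_{d-1}$, so that exponents are ordered lexicographically. We put $|\beta|=\max(0,b_1,\dots,b_{d-1})$.

If $\beta>0$ and $i$ is the last index with $b_i>0$, then
\begin{equation}\label{eq:pred}
P_n(\beta)=(b_0,\dots,b_{i-1},b_i-1,n,\dots,n).
\end{equation}
Hence $|P_n(\beta)|\le\max(|\beta|,n)$. Moreover, for exponents $\gamma$ and $\beta$,
\begin{equation}\label{eq:max}
\gamma<\beta\ \text{ and }\ |\gamma|\le n\quad\text{imply}\quad\gamma\le P_n(\beta).
\end{equation}
Indeed, the first index at which $\gamma$ and $\beta$ differ is at most $i$. If it is smaller than $i$, then $\gamma<P_n(\beta)$. If it equals $i$, then $\gamma$ is componentwise below~\eqref{eq:pred}.

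A \emph{stack} is any finite sequence $s=(\beta_1,\dots,\beta_m)$ of exponents. Its top is $\beta_m$, and $s^-$ denotes $s$ without its top. Put $F_s=F_{\beta_1}\circ\dots\circ F_{\beta_m}$, which is the identity when $m=0$. For $s'=(\beta'_1,\dots,\beta'_{m'})$, write $s\preceq s'$ if $m\le m'$ and $\beta_j\le\beta'_j$ for all $j\le m$.

\begin{lemma}\label{lem:mono}
If $s\preceq s'$, $n\le n'$ and $|\beta_j|\le n$ for all $j\le m$, then $F_s(n)\le F_{s'}(n')$.
\end{lemma}
\begin{proof}
We first show that $\beta\le\beta'$ and $|\beta|\le x$ imply $F_\beta(x)\le F_{\beta'}(x)$, by induction on $\beta'$. If $\beta<\beta'$, then $\beta\le P_x(\beta')$ by~\eqref{eq:max}, so $F_\beta(x)\le F_{P_x(\beta')}(x)\le F_{\beta'}(x)$.

Now consider $F_{s'}(n')$. The functions $F_{\beta'_j}$ with $j>m$ are applied first and only increase the argument. Apply the first claim and the monotonicity of $F_{\beta'_j}$ for $j=m,\dots,1$ in turn. All the arguments involved are at least $n$.
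\end{proof}

A \emph{block} is a tuple $B=(s,n,c_1,c_2)$, where $s$ is a stack and $n,c_1,c_2\in\N$. It is \emph{bounded} if $|\beta_j|\le n$ for all $j$. Its \emph{value} is
\[
\val(B)=F_s(n)+c_1+c_2.
\]
Two \emph{exact steps} preserve the value:
\begin{itemize}
\item if $\beta_m=0$, then $\mathsf{pop}$ removes the top and increases $n$ by one;
\item if $\beta_m>0$, then $\mathsf{expand}$ replaces the top by $n+1$ copies of $P_n(\beta_m)$.
\end{itemize}
They also preserve boundedness and the property $\beta_1\ge\dots\ge\beta_m$. On such stacks they decrease the ordinal $\omega^{\beta_1}+\dots+\omega^{\beta_m}$, so they eventually empty the stack.

\subsection{Computations as Words}

We write an exponent as a \emph{term}, and a block as a word, as follows:
\[
\langle\beta\rangle=t_{b_0}\,a_1^{b_1}\cdots a_{d-1}^{b_{d-1}},\qquad
\langle\beta_m\rangle\cdots\langle\beta_1\rangle\,x^n\,y_1^{c_1}\,y_2^{c_2}.
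\]
Here $t_0,\dots,t_k,a_1,\dots,a_{d-1},x,y_1,y_2$ are letters. The top is written first, so $\langle\beta_j\rangle$ is followed in its block by exactly $j-1$ terms.

A \emph{listing} is a word $B_0\tau_1B_1\cdots\tau_\ell B_\ell$, in which the $B_i$ are blocks and each $\tau_i$ is one of the ten \emph{rules} of Table~\ref{tab}, viewed as a letter. The first four are the \emph{stack rules} and the others are the \emph{machine rules}. A factor $B\tau B'$ is a \emph{step}; primed symbols refer to $B'$. The table uses the following comparisons:
\begin{align*}
(\mathrm D_t)\quad&\beta'_{j'}\ge\beta_j &&\text{for all }j\le t\text{ and }j'\le\min(j,m');\\
(\mathrm E)\quad&\beta'_{j'}\ge P_n(\beta_m)&&\text{for all }j'\le m';\\
(\mathrm U)\quad&\beta'_{m'}>\beta_j&&\text{for all }j\text{ with }m'\le j\le m.
\end{align*}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Rule & Guard & Counting conditions & Comparisons\\
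\midrule
$\mathsf{pop}$ & $m\ge1$, $\beta_m=0$ & $n'\ge n+1$,\ \ $m'\ge m-1$ & $(\mathrm D_{m-1})$\\
$\mathsf{expand}$ & $m\ge1$, $\beta_m>0$ & $n'\ge n$,\ \ $m'\ge m+n$ & $(\mathrm D_{m-1})$, $(\mathrm E)$\\
$\mathsf{unpop}$ & & $n'\ge n-1$,\ \ $m'\ge m+1$ & $(\mathrm D_m)$\\
$\mathsf{unexpand}$ & $m'\ge1$, $\beta'_{m'}>0$ & $n'\ge n$,\ \ $m'+n'\ge m$ & $(\mathrm D_m)$, $(\mathrm U)$\\
\midrule
$\mathsf{inc}_i$ & & $n'\ge n-1$,\ \ $c'_i\ge c_i+1$,\ \ $c'_{3-i}\ge c_{3-i}$ &\\
$\mathsf{dec}_i$ & & $n'\ge n+1$,\ \ $c'_i\ge c_i-1$,\ \ $c'_{3-i}\ge c_{3-i}$ &\\
$\mathsf{zero}_i$ & $c_i=0$ & $n'\ge n$,\ \ $c'_1\ge c_1$,\ \ $c'_2\ge c_2$ &\\
\bottomrule
\end{tabular}
\caption{The rules, with $i\in\{1,2\}$. Every stack rule has the further guard $c_1=c_2=c'_1=c'_2=0$. Every machine rule has the further guard $m=m'=0$.}\label{tab}
\end{table}

A listing is \emph{guarded} if each step satisfies its guards; this is a regular property. A guarded listing is \emph{correct} if all its blocks are bounded and each step satisfies its counting conditions and comparisons.

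\begin{example}
Let $d=2$ and $n=2$. The exponent $(1,0)$ is $\omega$, and $P_2(\omega)=(0,2)$. The exact step from the stack $(\omega)$ is written
\[
t_1\,xx\ \ \mathsf{expand}\ \ t_0a_1a_1\ t_0a_1a_1\ t_0a_1a_1\ xx.
\]
The listing remains correct if we append an $x$, or insert a fourth term $t_0a_1a_1$. Both changes increase the value of the second block. \eox
\end{example}

\begin{lemma}\label{lem:step}
Every step $B\tau B'$ of a correct listing satisfies $\val(B)\le\val(B')$. If $\tau$ is a machine rule and the values are equal, then its three counting conditions are equalities.
\end{lemma}
\begin{proof}
For a machine rule, the stacks are empty and the sum of the three conditions is $\val(B')\ge\val(B)$. This proves both claims. For a stack rule we must show that $F_s(n)\le F_{s'}(n')$. In each case we apply Lemma~\ref{lem:mono}, using that $B$ is bounded.

For $\mathsf{pop}$, we have $F_s(n)=F_{s^-}(n+1)$, $s^-\preceq s'$ and $n+1\le n'$.

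For $\mathsf{expand}$, let $\hat s$ be the result of the exact step on $(s,n)$. It has length $m+n\le m'$, its exponents satisfy $|\cdot|\le n$, and $F_s(n)=F_{\hat s}(n)$. Conditions $(\mathrm D_{m-1})$ and $(\mathrm E)$ give $\hat s\preceq s'$.

For $\mathsf{unpop}$, we have $s\preceq(s')^-$ and $F_{\beta'_{m'}}(n')\ge n'+1\ge n$. Hence
\[
F_s(n)\le F_{(s')^-}\bigl(F_{\beta'_{m'}}(n')\bigr)=F_{s'}(n').
\]

For $\mathsf{unexpand}$, let $\hat s$ be the result of the exact step on $(s',n')$. It has length $m'+n'\ge m$, and $F_{\hat s}(n')=F_{s'}(n')$. Let $j\le m$. If $j<m'$, then $\beta_j\le\beta'_j$ by $(\mathrm D_m)$. If $j\ge m'$, then $\beta_j<\beta'_{m'}$ by $(\mathrm U)$. Since $|\beta_j|\le n\le n'$, property~\eqref{eq:max} gives $\beta_j\le P_{n'}(\beta'_{m'})$. Thus $s\preceq\hat s$.
\end{proof}

Given a two-counter machine $M$ and $n\in\N$, let $B_*$ be the block with the single exponent $(k,0,\dots,0)$, the number $n$, and $c_1=c_2=0$. Its value is
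\[
K=F_{\omega^{d-1}k}(n).
\]
Let $R_{M,n}$ be the set of guarded listings that begin and end with $B_*$ and whose sequence of rules belongs to
\[
\{\mathsf{pop},\mathsf{expand}\}^*\ \Pi_M\ \{\mathsf{unpop},\mathsf{unexpand}\}^*.
\]
Here $\Pi_M$ is the regular set of labels of paths from the initial to the final vertex of $M$. An FA for $R_{M,n}$ can be built in time polynomial in $|M|$, $n$, $d$ and $k$.

\begin{lemma}\label{lem:reduction}
If $R_{M,n}$ contains a correct listing, then $M$ has an accepting run. If $M$ has an accepting run in which the sum of the counters stays at most $K$, then $R_{M,n}$ contains a correct listing.
\end{lemma}
\begin{proof}
In a correct listing of $R_{M,n}$, the values are nondecreasing, and the first and last are both $K$. So all of them equal $K$. By Lemma~\ref{lem:step}, each machine step changes $c_1$ and $c_2$ exactly as its rule prescribes. The guards enforce the zero tests. The stack of $B_*$ is nonempty, so the machine steps are preceded and followed by stack steps. Hence they start and end with $c_1=c_2=0$, and they form an accepting run.

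Conversely, perform exact steps from $B_*$ until the stack is empty; the last block has second component $K$. Then list the run of $M$, with second component $K-c_1-c_2\ge0$. Finally, list the exact steps in reverse order, labelled $\mathsf{unpop}$ and $\mathsf{unexpand}$. All blocks are bounded, all guards hold, and all counting conditions are equalities.

It remains to check the comparisons. All stacks are nonincreasing. Whenever $(\mathrm D_t)$ is required and $j'\le\min(t,m')$, we have $\beta'_{j'}\ge\beta_{j'}$, and $\beta_{j'}\ge\beta_j$ for $j\ge j'$. This gives $(\mathrm D_t)$. After an $\mathsf{expand}$ step, the least exponent is $P_n(\beta_m)$, which gives $(\mathrm E)$. In an $\mathsf{unexpand}$ step, every $\beta_j$ with $j\ge m'$ equals $P_{n'}(\beta'_{m'})$, which gives $(\mathrm U)$.
\end{proof}

\subsection{Detecting Errors with $d$ Counters}

\begin{lemma}\label{lem:detect}
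There is a simple $d$-VASS $\cV_{d,k}$, computable in time polynomial in $d$ and $k$, that accepts a guarded listing iff it is not correct.
\end{lemma}
\begin{proof}
We take a disjoint union of \emph{detectors}, one for each way in which correctness can fail. A detector reads the word with all counters zero until the beginning of a block $B$ of its choice. A detector for a step also checks, in its finite control, that the next rule is the one it is meant for. It accepts iff it completes the test below without blocking, up to the end of the last block concerned. It then ignores the rest of the word.

\emph{Boundedness.} The detector chooses a term of $B$ and an index $1\le l\le d-1$ with $b_l\ge1$. It puts $b_l-1$ on a counter, by skipping the first $a_l$ and incrementing on the others. It then decrements on each $x$ of $B$. It survives iff $b_l>n$.

\emph{Counting conditions.} Each has the form $A'\ge A+\eta$ with $\eta\in\{-1,0,1\}$, where $A$ counts certain letters of $B$ and $A'$ counts certain letters of $B'$. The number of terms is the number of letters $t_0,\dots,t_k$. The detector skips the first $1-\eta$ counted letters of $B$, which must exist. It increments a counter on each further one, and decrements on each counted letter of $B'$. It survives iff $A-(1-\eta)\ge A'$, that is, iff the condition fails.

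\emph{Loading an exponent.} To load $\beta=(b_0,\dots,b_{d-1})$ means to store $b_0$ in the finite control and $b_l$ on counter $l$, for $1\le l\le d-1$. Any $\beta_j$ can be loaded while its term is read. The exponent $P_n(\beta_m)$ can also be loaded while $B$ is read, by~\eqref{eq:pred}. The detector guesses and verifies the last nonzero index $i$ of the first term. It loads $b_0,\dots,b_{i-1},b_i-1$ from that term. It then increments counters $i+1,\dots,d-1$ on each $x$ of $B$.

\emph{Testing a term.} Suppose that $\beta$ is loaded and that a term $\langle\beta'\rangle$ is about to be read, with $\beta'=(b'_0,\dots,b'_{d-1})$. Observe that
\[
\beta'<\beta\quad\text{iff}\quad\text{for some }i,\ \ b'_i<b_i\ \text{ and }\ b'_l\le b_l\text{ for all }l<i.
\]
Only inequalities occur on the right, so no zero test is needed. To test $\beta'<\beta$, the detector guesses $i$. If $i=0$, it checks $b'_0<b_0$ in its finite control. Otherwise it checks $b'_0\le b_0$, decrements counter $i$ on the opening letter $t_{b'_0}$, and decrements counter $l$ on each $a_l$ with $l\le i$. Some guess survives iff $\beta'<\beta$. To test $\beta'\le\beta$, it has one more option: check $b'_0\le b_0$, and decrement counter $l$ on each $a_l$ for all $l$. Loading and testing do not use counter $d$.

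\emph{Comparisons.} For $(\mathrm D_m)$, the detector chooses a term $\langle\beta_j\rangle$ of $B$ and loads it. It increments counter $d$ once for each later term of $B$, reaching $j-1$. It then chooses a term $\langle\beta'_{j'}\rangle$ of $B'$, tests $\beta'_{j'}<\beta_j$, and decrements counter $d$ once for each later term of $B'$. These decrements succeed iff $j'\le j$. Thus some run survives iff $(\mathrm D_m)$ fails.

For $(\mathrm D_{m-1})$, the detector is the same, except that it may not choose the first term of $B$. For $(\mathrm U)$, it is the detector for $(\mathrm D_m)$, except that it must choose the first term of $B'$ and tests $\beta'_{m'}\le\beta_j$. For $(\mathrm E)$, it loads $P_n(\beta_m)$, chooses any term of $B'$, and tests $\beta'_{j'}<P_n(\beta_m)$.

Every transition reads one letter and changes each counter by at most one.
\end{proof}

\subsection{The Lower Bound}

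\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:vass}]
Let $(M,n)$ be given by Fact~\ref{fact}(d). For $\alpha=\omega^d$ with $d$ fixed, take $k=n+1$. For $\alpha=\omega^\omega$, take $d=k=n+1$. In both cases $K=F_{\omega^{d-1}k}(n)=F_\alpha(n)$. By Lemmas~\ref{lem:reduction} and~\ref{lem:detect},
\[
R_{M,n}\subseteq\cL(\cV_{d,k})\quad\text{iff the instance is negative.}
\]
Since $\FC_\alpha$ is closed under complement, inclusion is $\FC_\alpha$-hard. We obtain the restricted version in three steps, none of which adds a counter.

First, let $\cV$ be the disjoint union of $\cV_{d,k}$ and an FA for the complement of $R_{M,n}$. Then $\cV$ is universal over its alphabet $\Sigma$ iff the inclusion holds.

Second, add a letter $\#$, an initial state that loops on all letters of $\Sigma$, and a state that loops on all letters. The latter is entered by $\#$ from every final state of $\cV$. Now make all states final. The trace set is $\Sigma^*\cup\cL(\cV)\,\#\,(\Sigma\cup\{\#\})^*$, which is universal iff $\cL(\cV)=\Sigma^*$. The initial states can be replaced by one new state that copies their outgoing transitions.

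Third, duplicate letters until the alphabet has size $2^b$, and encode the letters by the binary words of length $b$. From each state, read the first $b-1$ bits along a binary tree of new final states, and perform the original transition on the last bit. A word is a trace iff its code is a trace of the new system. Every binary word is a prefix of a code, so universality is unchanged.
\end{proof}

\begin{remark}
The VASS $\cV_{d,k}$ does not depend on $M$ or $n$. Hence, for every $k\ge3$, the same argument shows that $\Inc(\cL(\cV_{d,k}))$ is $\FC_{\omega^{d-1}k}$-hard for this single fixed language. \eox
\end{remark}

\subsection{Relationship to Other Universality Problems}

For $d=1$, Theorem~\ref{thm:vass} recovers the result of Hofman and Totzke~\cite{HT}, who reduce from incrementing counter machines. Our detectors rely on nondeterminism, and this is unavoidable: for unambiguous VASS, universality is \textsc{ExpSpace}-complete~\cite{CFH}.

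The theorem also answers a question of Almagor and Nice~\cite{AN} on \emph{alternating one-counter nets} under their \textsc{sum} semantics. In that model, a configuration assigns a natural number to each of a set of active states. To read a letter $a$, every active state $q$ picks a transition $(q,a,T,z)$ and adds the weight $z$ to its number, which must remain nonnegative. It divides the result among the states of the nonempty set $T$, all of which become active. Amounts sent to the same state are added. A run starts from one of a given family of sets of states, with all numbers zero, and accepts if all the states active at the end are final. They prove that universality is $\FC_\omega$-hard and in $\FC_{\omega^\omega}$, and leave its exact complexity open.

\begin{corollary}
Universality of alternating one-counter nets under the \textsc{sum} semantics is $\FC_{\omega^\omega}$-complete.
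\end{corollary}
\begin{proof}
Let $\cV$ be a simple $d$-VASS over $\Sigma$. We build a net for $\cL(\cV)\#$, where $\#$ is a new letter. Its states are those of $\cV$, a state $f$, and a \emph{group} $\{C_i,I_i,D_i\}$ for each counter $i$. It starts in a single initial state of $\cV$. Its final states are $f$ and the $C_i$. A transition $(p,a,\mathbf z,p')$ of $\cV$ becomes
\[
\bigl(p,\ a,\ \{p'\}\cup\{I_i\mid z_i=1\}\cup\{D_i\mid z_i=-1\},\ 0\bigr).
\]
Each final state $p$ of $\cV$ has the transition $(p,\#,\{f\},0)$, and $f$ has none. On every letter, each of $C_i$, $I_i$ and $D_i$ may move to $\{C_i\}$ or to $\{D_i\}$, with weight $0$, $1$ and $-1$ respectively.

An accepting run reads a word $w\#$ and follows an accepting path of $\cV$, with updates $\mathbf z^1,\dots,\mathbf z^{|w|}$. The states of $\cV$ always carry the number zero. On letter $t+1$, the total held by group $i$ changes by at most $z^t_i$. The totals start at zero and are nonnegative, so the path is a run of $\cV$.

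Conversely, take an accepting run of $\cV$ on $w$. On letter $t$, move the active states of group $i$ to $D_i$ if $z^t_i=-1$, and to $C_i$ otherwise; on $\#$, move them to $C_i$. After letter $t$, the group holds the value of counter $i$ after $t-1$ transitions. When $z_i^t=-1$, this amount is positive and lies entirely on $D_i$, so the run never blocks.

Adding an FA for the complement of $\Sigma^*\#$ gives a net that is universal iff $\cV$ is. Hardness follows from Theorem~\ref{thm:vass}, and the upper bound is~\cite[Theorem 36]{AN}.
\end{proof}

\section{Future Work}\label{sec:future}

Theorem~\ref{thm:vass} is exact in the number of counters of a system with control states. We have not determined the exact complexity for Petri nets with a fixed number of places, where some places must be spent on simulating the control.

The lower bound uses its counters only to store one exponent, compare it with another, and record a position. Systems that can store larger ordinals, such as lossy channel systems without silent transitions, are natural candidates for the same method.

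Finally, Theorem~\ref{thm:basis} characterizes the convergence of the iterates, but not the decidability of $\Inc(L)$. We do not know whether some decidable language has a semi-decidable right-consistent wqo but no decidable one.

\end{document}
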